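# A short counting proof of the Petschick–Piccolo product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petschick and Piccolo proved that $\zeta_G(s)=\zeta_H(s)\,\zeta_H^G(s-1)$ for potent split extensions $G=H\ltimes\mathcal O^n$ in which $H$ has a three-dimensional simple Lie algebra. We derive this from the orbit method by three elementary counts. The proof uses no $p$-adic integration, no Mackey classification and no structure theory of stabiliser subgroups. It treats all primes and all ramification indices at once. The same count shows that $\zeta_H$ remains a factor of $\zeta_G$ for non-split extensions and non-abelian kernels.

## 1. The theorem and previous work

Let $\mathcal O$ be a compact discrete valuation ring of characteristic $0$, with maximal ideal $\mathfrak p$, fraction field $K$, and residue field of characteristic $p$ and size $q$. A Lie lattice $\mathfrak g$ is *potent* if $\gamma_{p-1}(\mathfrak g)\subseteq p\mathfrak g$ for odd $p$, or $[\mathfrak g,\mathfrak g]\subseteq4\mathfrak g$ for $p=2$. The Hausdorff series then defines a pro-$p$ group $\exp\mathfrak g$, and $\exp x$ acts on $\mathfrak g$ as $e^{\operatorname{ad}x}$.

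For a profinite group $G$ and a closed subgroup $H$, put
$$
\zeta_G(s)=\sum_{\theta}(\dim\theta)^{-s},\qquad
\zeta_H^G(s)=\sum_{\theta}m_\theta\,(\dim\theta)^{-s}.
$$
Here $\theta$ runs over the continuous irreducible complex representations of $G$, and $m_\theta$ is the multiplicity of $\theta$ in $\operatorname{Ind}_H^G\mathbf 1$. The second series was introduced by Kionke and Klopsch [KK]. The group $G$ is *FAb* if every open subgroup has finite abelianisation.

**Theorem A** (Petschick–Piccolo). *Let $\mathfrak h$ be an $\mathcal O$-Lie lattice such that $K\otimes_{\mathcal O}\mathfrak h$ is simple of dimension $3$. Let $\mathfrak h$ act on $V=\mathcal O^n$ through an $\mathcal O$-Lie homomorphism $\rho$, and suppose that $\mathfrak g=\mathfrak h\ltimes V$ is potent. Put $H=\exp\mathfrak h$ and $G=H\ltimes_\sigma V$, where $\sigma(\exp x)=e^{\rho(x)}$. If $G$ is FAb, then*
$$
\zeta_G(s)=\zeta_H(s)\,\zeta_H^G(s-1).
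$$

Note that $\mathfrak h$ is potent, being a quotient of $\mathfrak g$. Also $G=\exp\mathfrak g$, because the split projection $\mathfrak g\to\mathfrak h$ is a split homomorphism of groups with kernel $V$, on which $\exp x$ acts as $e^{\rho(x)}$.

**Theorem A contains [PP, Theorem 1.1] in full.** In [PP], the lattice of $H$ is $\mathfrak h=\mathfrak p^m\mathfrak l$, where $\mathfrak l$ is an open Lie sublattice of a three-dimensional simple lattice. The $\mathcal O$-representation $\sigma$ comes from a faithful $\mathcal O$-Lie homomorphism $\mathfrak h\to\mathfrak p^m\mathfrak{gl}_n(\mathcal O)$. (See their Definition 2.3, Proposition 2.6 and Lemma 3.7; the statement of their theorem suppresses the factor $\mathfrak p^m$.) Their hypothesis that $m$ is *soundly permissible* gives, by definition, that $\mathfrak h\ltimes\mathfrak p^m\mathcal O^n\cong\mathfrak g$ is potent.

Theorem A also applies to any potent $\mathfrak h$ of this type acting through $\mathfrak p^m\mathfrak{gl}_n(\mathcal O)$, provided that $\mathfrak p^{m(p-2)}\subseteq p\mathcal O$ for odd $p$, or $\mathfrak p^m\subseteq4\mathcal O$ for $p=2$. Indeed, $\gamma_j(\mathfrak g)\subseteq\gamma_j(\mathfrak h)\oplus\mathfrak p^{m(j-1)}V$. Faithfulness is not needed. Linearity of $\rho$ over $\mathcal O$ is needed, as Section 4.3 shows.

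**The previous proof.** The zeta functions of principal congruence subgroups of $\mathrm{SL}_2(\mathcal O)$ and of quaternion norm-one groups were computed by Avni, Klopsch, Onn and Voll [AKOV1]. The only earlier proof of Theorem A that I know is the one in [PP]. It has four ingredients:

1. Mackey's classification of the representations of $G$ by those of the stabilisers $H_\chi$ of characters of $V$, with a multiplicity computation (Propositions 2.1 and 2.2).
2. A proof that each $H_\chi$ is potent, by analysing stabilisers in $\mathrm{GL}_n^m(\mathcal O)$ and intersections of potent groups (Lemmas 2.4, 3.6 and 3.7).
3. The formula of [KK], derived from the orbit method, that expresses zeta functions as $p$-adic integrals of Pfaffian minors (Theorem 2.5).
4. A change of variables in that integral, which gives $\zeta_S=|H:S|\,\zeta_H$ for the relevant potent subgroups $S$ (Theorem 3.2 and Corollary 3.3).

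**What is new.** We apply the orbit method only to $G$ and $H$, which are potent by hypothesis, and group the characters of $\mathfrak g$ by their restriction to $V$. The key identity, Lemma 1, holds for *every* open $\mathcal O$-submodule of $\mathfrak h$, whether or not it is potent or even closed under the bracket. It is proved by counting extensions of a character of an abelian group. Thus ingredients 1–3 are no longer needed, and ingredient 4 becomes an index computation. The extension to arbitrary kernels, Theorem B, also appears to be new.

Two ideas are borrowed. From [PP, Corollary 3.3] I keep the observation that, in dimension three, the bracket identifies the exterior square with the Lie algebra, and $\Lambda^2$ squares determinants. Lemma 2 is a finite analogue of the dimension formula for coadjoint orbits of semidirect products, which goes back to Rawnsley [R].

## 2. The orbit method

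Write $\widehat A$ for the group of continuous homomorphisms from an abelian profinite group $A$ to $\mathbb C^\times$. For a Lie lattice $\mathfrak g$, a character $\omega\in\widehat{\mathfrak g}$ and a closed additive subgroup $A\subseteq\mathfrak g$, put
$$
A^\perp=\{x\in\mathfrak g:\omega([x,A])=1\},\qquad
d_A(\omega)=|A:A\cap A^\perp|^{1/2}.
$$
So $d_A(\omega)^2$ is the index of the radical of the alternating form $\omega([x,y])$ restricted to $A$.

The form is non-degenerate on the finite group $\mathfrak g/R$, where $R=\mathfrak g^\perp$. Duality for finite abelian groups therefore gives
$$
|\mathfrak g:A^\perp|=|A:A\cap R|,\qquad |A^\perp:R|=|\mathfrak g:A+R|. \tag{1}
$$

Our one substantial input is the following standard theorem, on which [PP] also rests. It is due to Howe [H], Jaikin-Zapirain [J] and González-Sánchez [G]. For this formulation, valid for all $p$, see [AKOV1, §2.1] or [AKOV2, §2].

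**Orbit method.** *Let $\mathfrak g$ be a potent $\mathbb Z_p$-Lie lattice such that $G=\exp\mathfrak g$ is FAb. The irreducible representations of $G$ correspond bijectively to the $G$-orbits in $\widehat{\mathfrak g}$. The orbit of $\omega$ has $d_{\mathfrak g}(\omega)^2$ elements, and the corresponding representation has dimension $d_{\mathfrak g}(\omega)$. Hence*
$$
\zeta_G(s)=\sum_{\omega\in\widehat{\mathfrak g}}d_{\mathfrak g}(\omega)^{-s-2}. \tag{2}
$$

All series below are formal Dirichlet series with non-negative terms, so they may be rearranged freely.

## 3. Proof of Theorem A

**Lemma 1.** *For every open $\mathcal O$-submodule $M\subseteq\mathfrak h$,*
$$
\sum_{\lambda\in\widehat{\mathfrak h}}d_M(\lambda)^{-s-2}=|\mathfrak h:M|^2\,\zeta_H(s).
$$

*Proof.* The bracket $\Lambda^2(K\otimes\mathfrak h)\to K\otimes\mathfrak h$ is surjective by simplicity. Both spaces have dimension $3$, so it is bijective. It therefore identifies $\Lambda^2_{\mathcal O}M$ with the open submodule $[M,M]$ of $\mathfrak h$.

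For a character $\beta$ of $\Lambda^2_{\mathcal O}M$, let $d(\beta)^2$ be the index in $M$ of the radical of the form $\beta(x\wedge y)$. Each $\beta$ has exactly $|\mathfrak h:[M,M]|$ extensions $\lambda\in\widehat{\mathfrak h}$, and these satisfy $d_M(\lambda)=d(\beta)$. Hence
$$
\sum_{\lambda\in\widehat{\mathfrak h}}d_M(\lambda)^{-s-2}=|\mathfrak h:[M,M]|\cdot Z(s),
\qquad Z(s):=\sum_\beta d(\beta)^{-s-2}. \tag{3}
$$
The series $Z$ is defined from the module $M\cong\mathcal O^3$ alone, so it is the same for every $M$.

Choose a basis $e_1,e_2,e_3$ of $\mathfrak h$ such that $M$ has a basis $c_1e_1,c_2e_2,c_3e_3$ with $c_i\in\mathcal O$. Then $[\mathfrak h,\mathfrak h]$ has basis $[e_i,e_j]$, and $[M,M]$ has basis $c_ic_j[e_i,e_j]$, where $i<j$. So $[M,M]$ has index $|\mathfrak h:M|^2$ in $[\mathfrak h,\mathfrak h]$. Thus (3) is $|\mathfrak h:M|^2$ times its value for $M=\mathfrak h$, and that value is $\zeta_H(s)$ by (2). ∎

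Write the characters of $\mathfrak g=\mathfrak h\oplus V$ as pairs $(\lambda,\chi)\in\widehat{\mathfrak h}\times\widehat V$, and put
$$
M_\chi=\{x\in\mathfrak h:\chi([x,V])=1\},\qquad a_\chi=|\mathfrak h:M_\chi|.
$$
The subgroup $M_\chi$ is open because $\chi$ has finite order. It is an $\mathcal O$-submodule because $[cx,V]=[x,cV]$ for $c\in\mathcal O$.

**Lemma 2.** *For $\omega=(\lambda,\chi)$ we have $d_{\mathfrak g}(\omega)=a_\chi\,d_{M_\chi}(\lambda)$.*

*Proof.* Put $P=V^\perp=M_\chi\oplus V$. Since $V\subseteq P$, we have a chain
$$
\mathfrak g\supseteq P\supseteq P^\perp\supseteq R .
$$
The first index is $a_\chi$, and by (1) so is the last. The subgroup $P^\perp$ is the radical of the form on $P$, and it contains $V$. So the middle index can be computed on $P/V\cong M_\chi$, where it equals $d_{M_\chi}(\lambda)^2$. Multiply the three indices. ∎

**Lemma 3.** $\displaystyle\zeta_H^G(s-1)=\sum_{\chi\in\widehat V}a_\chi^{-s}$.

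*Proof.* Restriction to $V$ identifies $\operatorname{Ind}_H^G\mathbf 1$ with the space of locally constant functions on $V$, which is $\bigoplus_{\chi\in\widehat V}\mathbb C\chi$. These lines are pairwise non-isomorphic $V$-modules, and $H$ permutes them. So each $H$-orbit $X\subseteq\widehat V$ spans an irreducible summand of dimension $|X|$, and
$$
\zeta_H^G(s-1)=\sum_X|X|^{1-s}=\sum_{\chi\in\widehat V}|H\chi|^{-s}.
$$

It remains to show that $|H\chi|=a_\chi$. Take $\omega=(1,\chi)$. An element $h\in H$ fixes $\omega$ exactly when it fixes $\chi$. An element $v\in V$ acts on $\mathfrak g$ as $1+\operatorname{ad}v$, so it fixes $\omega$ exactly when $v\in R$. If $vh$ fixes $\omega$, restriction to $V$ shows that $h$ fixes $\chi$, so both $h$ and $v$ fix $\omega$. Hence, by (1),
$$
|G\omega|=|V:V\cap R|\cdot|H\chi|=|\mathfrak g:V^\perp|\cdot|H\chi|=a_\chi\,|H\chi|.
$$
But $|G\omega|=d_{\mathfrak g}(\omega)^2=a_\chi^2$ by the orbit method and Lemma 2. ∎

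*Proof of Theorem A.* Apply (2) with Lemma 2, then Lemma 1, then Lemma 3:
$$
\zeta_G(s)=\sum_{\chi\in\widehat V}a_\chi^{-s-2}\sum_{\lambda\in\widehat{\mathfrak h}}d_{M_\chi}(\lambda)^{-s-2}
=\zeta_H(s)\sum_{\chi\in\widehat V}a_\chi^{-s}
=\zeta_H(s)\,\zeta_H^G(s-1).
$$
Both factors have non-negative coefficients and constant term at least $1$, so each is dominated coefficientwise by $\zeta_G$. The identity therefore also holds between analytic functions on the half-plane of convergence of $\zeta_G$. ∎

## 4. Complements

Nothing in this section is needed for Theorem A.

### 4.1. The first factor

The series $Z$ in (3) is easy to evaluate. Fix a uniformiser $\pi$ and an additive character $\psi$ of $K$ that is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. Each non-trivial $\beta$ has the form $\psi(\pi^{-k}b)$ for a unique $k\ge1$. Here $b$ is an alternating $\mathcal O$-bilinear form on $\mathcal O^3$ that is non-zero modulo $\mathfrak p$ and is determined modulo $\mathfrak p^k$.

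For each $k$ there are $q^{3k}-q^{3k-3}$ such characters. In a suitable basis $b=x_1y_2-x_2y_1$, so $d(\beta)=q^k$. Summing the geometric series gives
$$
\zeta_H(s)=|\mathfrak h:[\mathfrak h,\mathfrak h]|\cdot\frac{1-q^{-2-s}}{1-q^{1-s}}.
$$
For $\mathfrak h=\mathfrak p^m\mathfrak{sl}_2(\mathcal O)$ this agrees with [AKOV1, Theorem 1.2].

### 4.2. Arbitrary extensions

**Theorem B.** *Let $\mathfrak g\to\mathfrak h$ be a surjective homomorphism of potent $\mathcal O$-Lie lattices, with kernel $\mathfrak n$. Suppose that $K\otimes\mathfrak h$ is simple of dimension $3$ and that $G=\exp\mathfrak g$ is FAb. Put $H=\exp\mathfrak h$. For $\chi\in\widehat{\mathfrak n}$, put*
$$
P_\chi=\{x\in\mathfrak g:\chi([x,\mathfrak n])=1\},\qquad a_\chi=|\mathfrak g:P_\chi+\mathfrak n|.
$$
*Then*
$$
\zeta_G(s)=\zeta_H(s)\sum_{\chi\in\widehat{\mathfrak n}}d_{\mathfrak n}(\chi)^{-s-2}\,a_\chi^{-s}.
$$

*Proof.* Fix $\chi$, and let $M$ be the image of $P=P_\chi$ in $\mathfrak h$. It is an open $\mathcal O$-submodule of index $a_\chi$. For each $\omega\in\widehat{\mathfrak g}$ extending $\chi$ we have $\mathfrak n^\perp=P\supseteq R$, and so $(P+\mathfrak n)^\perp=P\cap P^\perp$. The chain
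$$
\mathfrak g\supseteq P+\mathfrak n\supseteq P\supseteq(P+\mathfrak n)^\perp\supseteq R
$$
has indices $a_\chi$, $d_{\mathfrak n}(\chi)^2$, $d_P(\omega)^2$ and, by (1), $a_\chi$. Thus
$$
d_{\mathfrak g}(\omega)=a_\chi\,d_{\mathfrak n}(\chi)\,d_P(\omega).
$$

Since $\omega([P,P\cap\mathfrak n])=1$, the rule $\beta_\omega(\bar x\wedge\bar y)=\omega([x,y])$, for $x,y\in P$, defines a character of $\Lambda^2_{\mathcal O}M$. It satisfies $d(\beta_\omega)=d_P(\omega)$.

The extensions of $\chi$ form a coset of $\widehat{\mathfrak h}$ in $\widehat{\mathfrak g}$. Multiplying $\omega$ by $\lambda\in\widehat{\mathfrak h}$ multiplies $\beta_\omega$ by the restriction of $\lambda$ to $[M,M]\cong\Lambda^2_{\mathcal O}M$. So every character of $\Lambda^2_{\mathcal O}M$ occurs as $\beta_\omega$ exactly $|\mathfrak h:[M,M]|$ times. By (3) and Lemma 1,
$$
\sum_{\omega|_{\mathfrak n}=\chi}d_P(\omega)^{-s-2}=a_\chi^2\,\zeta_H(s).
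$$
Substitute the last two displayed formulas into (2). ∎

### 4.3. Linearity over $\mathcal O$ is necessary

Theorem A fails if $\sigma$ is merely a faithful continuous homomorphism $H\to\mathrm{GL}_n^m(\mathcal O)$.

Let $p$ be odd, and let $\mathcal O/\mathbb Z_p$ be unramified of degree $2$. Take $\mathfrak h=p\,\mathfrak{sl}_2(\mathcal O)$, and let $h\in H=\mathrm{SL}_2^1(\mathcal O)$ act on $V=\mathrm M_2(\mathcal O)$ by $X\mapsto hX\bar h^{\mathsf T}$. Then $\mathfrak g$ is a potent $\mathbb Z_p$-Lie lattice. The algebra $\mathbb Q_p\otimes\mathfrak g$ is perfect, so $G$ is FAb. Lemmas 2 and 3 still hold, since their proofs do not use $\mathcal O$-linearity.

We have $V\cong W\oplus W$, where $W$ is the $\mathbb Z_p$-lattice of Hermitian matrices. The determinant is a unimodular quadratic form on $W$, and the action identifies $\mathfrak{sl}_2(\mathcal O)$ with $\mathfrak{so}(W)$. For primitive $w\in W$, the lattice $\mathfrak{so}(W)w$ is the orthogonal complement of $w$, a direct summand of rank $3$.

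It follows that a character $\chi$ of order $p^k>1$ has $a_\chi\ge p^{3(k-1)}$, with equality if $k=1$ or if $\chi$ is trivial on one copy of $W$. So the least value of $a_\chi$ above $1$ is $p^3$. This value forces $k=2$, and hence $M_\chi\supseteq p\mathfrak h$.

For such a $\chi$, put $M=M_\chi$. Since $|M:p\mathfrak h|=p^3>q$, the group $M$ contains two members $e_1,e_2$ of an $\mathcal O$-basis of $\mathfrak h$. The additive span $[M,M]$ therefore contains
$$
[e_1,p\mathfrak h]+[e_2,p\mathfrak h]=p[\mathfrak h,\mathfrak h],
$$
as well as $[e_1,e_2]\notin p[\mathfrak h,\mathfrak h]$. So its index in $[\mathfrak h,\mathfrak h]$ is less than $p^6$.

Now compare the coefficients of $p^{-3s}$. Characters with $a_\chi=1$ contribute equally to both sides of the product formula, and those with $a_\chi>p^3$ contribute nothing. Each $\chi$ with $a_\chi=p^3$ contributes $p^{-6}|\mathfrak h:[M,M]|$ to $\zeta_G(s)$. It contributes the strictly larger number $|\mathfrak h:[\mathfrak h,\mathfrak h]|$ to $\zeta_H(s)\,\zeta_H^G(s-1)$. So the two sides differ.
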